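\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\erfc}{erfc}

\title{Critical Ignition in One and Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reaction-diffusion equations of ignition type, on the line and in the plane, at the threshold between quenching and propagation. Earlier work shows that threshold solutions tend to the ignition temperature $\theta$, but gives no rate. We find their asymptotics for compactly supported data, with no symmetry assumption. For every Lipschitz ignition reaction $f$, we show that $\int_\theta^{\max u}f\sim\theta^2/(2\pi t)$ on the line, and that the total heat is asymptotic to $4\pi\theta t/\log t$ in the plane. When $f$ vanishes to order $p$ at $\theta$, we determine the size and profile of the burning zone. We deduce that a datum lying above or below the threshold at distance $\eps$ ignites or quenches at a time asymptotic to an explicit multiple of $|\log\eps|^{(p+1)/2}$ on the line, and of $|\log\eps|(\log|\log\eps|)^{p-1}$ in the plane.
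\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the basic model for the ignition of a premixed gas by a spark,
\begin{equation}\label{e_main}
u_t=\Delta u+f(u)\quad\text{in }(0,\infty)\times\R^N,\qquad u(0,\cdot)=u_0,\qquad N\in\{1,2\}.
\end{equation}
The initial temperature $u_0$ is measurable, takes values in $[0,1]$, and vanishes outside a ball $B_\rho$. The reaction is switched off below an ignition temperature $\theta\in(0,1)$:
\begin{equation}\label{e_ign}
f\text{ is Lipschitz on }[0,1],\qquad f=0\text{ on }[0,\theta]\cup\{1\},\qquad f>0\text{ on }(\theta,1).
\end{equation}
A solution \emph{quenches} if it tends to $0$ uniformly, and it \emph{propagates} if it tends to $1$ locally uniformly. We call it \emph{critical} if it does neither.

In 1964, Kanel' \cite{Kanel} proved on the line that the datum $\one_{[-r,r]}$ quenches for small $r$ and propagates for large $r$. What happens in between was settled forty years later by Zlato\v s \cite{Zlatos}. If $f$ is non-decreasing near $\theta$, there is a single critical length, and the critical solution tends to $\theta$ locally uniformly. Du and Matano \cite{DM} extended this to general increasing families of data. Muratov and Zhong \cite{MZ1,MZ2} gave a variational approach, which also covers radially decreasing data in the plane.

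The limit $\theta$ says little about the dynamics. It is not integrable and nothing burns in it. Moreover, when $f$ is $C^1$, the linearization about $\theta$ is the heat equation, which has no growing mode. Two quantitative questions therefore remain. How does a critical solution approach $\theta$? How long does a nearly critical spark take to ignite or to die? To our knowledge, neither has been answered, even for Kanel's data. We answer both.

\subsection*{Statement of Results}

\begin{nota}
We write $A\sim B$ if $A/B\to1$. The letters $C$ and $c$ denote positive constants independent of time. We extend $f$ by zero to $\R$ and set $F(u)=\int_0^uf$. For a critical solution we put
\[
m(t)=\max_x u(t,x)-\theta,
\]
and we let $\xi(t)\in\overline B_\rho$ be a point at which the maximum is attained; see \eqref{e_reflect}.
\end{nota}

For the first two theorems we assume that, for some $\kappa>0$ and $p\ge1$,
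\begin{equation}\label{e_power}
f\text{ is $C^1$ on an interval }(\theta,\theta+\delta_0),\qquad f'(\theta+s)\sim\kappa ps^{p-1}\quad\text{as }s\downarrow0.
\end{equation}
Let $W$ be the radial solution of
\[
\Delta W+W_+^p=0\quad\text{in }\R^N,\qquad W(0)=1.
\]
It decreases strictly to $-\infty$ and vanishes at some radius $r_0$. If $N=2$, then $W(z)=-a\log(|z|/r_0)$ for $|z|\ge r_0$, where $a=a(p)>0$. Define
\begin{equation}\label{e_omega}
\omega=\sup_{\|\psi\|_{L^2}=1}\int\big(Q\psi^2-|\nabla\psi|^2\big)\,dz,\qquad Q=pW^{p-1}\one_{\{W>0\}}.
\end{equation}
Since $N\le2$, $Q\ge0$ and $Q\not\equiv0$, we have $\omega>0$. For example, if $N=p=1$, then $\omega=1-k^2$, where $k=\cos(\pi k/2)$.

Let $u$ be critical, and let $\tilde u$ be a second solution whose datum also takes values in $[0,1]$ and vanishes outside $B_\rho$. Fix $\beta\in(\theta,1)$. The \emph{quenching time} and the \emph{ignition time} are, respectively,
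\[
T=\sup\{t:\max\tilde u(t,\cdot)>\theta\}\ \text{ if }\tilde u_0\le u_0,
\qquad
T=\sup\{t:\tilde u(t,0)<\beta\}\ \text{ if }\tilde u_0\ge u_0.
\]

\begin{thm}\label{t_time}
Assume \eqref{e_ign} and \eqref{e_power}. Let $\eps=\|\tilde u_0-u_0\|_{L^1}>0$ and $L=\log(1/\eps)$. In both cases, as $\eps\to0$ and uniformly in $\tilde u_0$,
\[
T\sim\frac1\kappa\Big(\frac2{p+1}\Big)^{p}\Big(\frac{\sqrt\pi}{\theta}\Big)^{p-1}\Big(\frac L\omega\Big)^{\frac{p+1}2}\quad\text{if }N=1,
\qquad
T\sim\frac{L}{\kappa\omega}\Big(\frac{a\log L}{2\theta}\Big)^{p-1}\quad\text{if }N=2.
\]
\end{thm}

Thus ignition and quenching take the same time to leading order, and this time does not depend on the shape of the spark. The proof rests on a description of the zone in which the critical solution burns. Its height and width are given by
\begin{equation}\label{e_scales}
m_*(t)=\begin{cases}\Big(\dfrac{(p+1)\theta^2}{2\pi\kappa t}\Big)^{\frac1{p+1}},&N=1,\\[3mm]
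\dfrac{2\theta}{a\log t},&N=2,\end{cases}
\qquad\qquad
\ell(t)=\big(\kappa m_*(t)^{p-1}\big)^{-1/2}.
\end{equation}
Note that $\ell$ is non-decreasing and that $\ell^2=o(t)$.

\begin{thm}\label{t_inner}
Assume \eqref{e_ign} and \eqref{e_power}, and let $u$ be critical. As $t\to\infty$, we have $m(t)\sim m_*(t)$ and
\begin{equation}\label{e_inner}
\frac{u\big(t+\ell(t)^2s,\ \xi(t)+\ell(t)z\big)-\theta}{m_*(t)}\longrightarrow W(z)
\end{equation}
locally uniformly in $(s,z)\in\R\times\R^N$. The set $\{u(t,\cdot)>\theta\}$ lies between two balls with center $\xi(t)$ and radii $(r_0+o(1))\ell(t)$.
\end{thm}

The scales \eqref{e_scales} come from laws that hold for every ignition reaction, however flat or oscillatory it is near $\theta$. Let $E_1(s)=\int_s^\infty e^{-\sigma}\sigma^{-1}d\sigma$.

\begin{thm}\label{t_outer}
Assume only \eqref{e_ign}, and let $u$ be critical. The following hold as $t\to\infty$.
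\begin{enumerate}
\item If $N=1$, then $u(t,\sqrt t\,y)\to\theta\erfc(|y|/2)$ uniformly and in $L^1(\R)$, and
\[
F\big(\theta+m(t)\big)\sim\frac{\theta^2}{2\pi t}.
\]
\item If $N=2$, then $(\log t)\,u(t,\sqrt t\,y)\to\theta E_1(|y|^2/4)$ in $L^1(\R^2)$. In particular,
\[
\int u(t,x)\,dx\sim\frac{4\pi\theta t}{\log t}.
\]
\end{enumerate}
\end{thm}

\subsection*{Connection With Other Threshold Problems}

For bistable reactions, the threshold solution approaches a localized ground state, and perturbations of it grow exponentially; see Pol\'a\v cik \cite{Polacik} and Nadin \cite{Nadin}. Ground states also govern ignition reactions when $N\ge3$, under the hypotheses of \cite{MZ2}. When $N\le2$, equation \eqref{e_main} has no ground state. Its role is taken by the profile $W$, whose amplitude tends to zero. For $p>1$ the growth rate $\omega\ell^{-2}$ of perturbations tends to zero as well, which is why $T\gg|\log\eps|$.

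The closest work that we know concerns \eqref{e_main} on an interval with Stefan boundary conditions. For the critical solution of that problem, Du, Lou and Zhou \cite{DLZ} showed that the free boundary moves like a constant times $\sqrt t$. The error function in Theorem \ref{t_outer} is the counterpart of their self-similar profile. Lei, Matsuzawa, Peng and Zhou \cite{LMPZ} then gave upper and lower bounds, depending on $p$, for the correction to the free boundary. A different quantitative question, the size of the critical spark, is studied in \cite{ADF}. Convergence at the threshold for porous medium diffusion is the subject of the recent paper \cite{Zhou}.

We use several known tools. The exponentially weighted energies of Lemma \ref{l_exp}, and their use in detecting propagation, come from \cite{Muratov,MZ1,MZ2}. The Gaussian weighted energy in self-similar variables was used for power nonlinearities by Escobedo and Kavian \cite{EK,Kavian}. We also use the reflection argument of Jones \cite{Jones} and, as in \cite{DM,DLZ}, the zero number theorem \cite{Angenent}.

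\subsection*{Outline of the Paper}

In Section \ref{s_time} we deduce Theorem \ref{t_time} from Theorem \ref{t_inner}. In Section \ref{s_ss} we pass to self-similar variables and show that a critical solution has non-negative energy there. This makes it nearly stationary at most times. Sections \ref{s_line} and \ref{s_plane} identify the solution at those times and then extend the description to all times. On the line, the extension comes from counting intersections with steady states. In the plane, it comes from an expansion of the energy that is fine enough to see the burning zone.

\section{Deducing the Ignition and Quenching Times From Theorem \ref{t_inner}}\label{s_time}

We begin with three standard facts, which need only \eqref{e_ign} and are used throughout.

First, once $\max u\le\theta$, the solution solves the heat equation and quenches. Hence $m(t)>0$ for a critical solution.

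Second, for each $\eta\in(0,1-\theta)$ there is a radius $R_\eta$ such that
\begin{equation}\label{e_kanel}
\text{the solution with datum }(\theta+\eta)\one_{B_{R_\eta}}\text{ propagates;}
\end{equation}
see \cite{Kanel,AW}.

Third, in any half-space disjoint from $B_\rho$, the comparison principle shows that $u$ lies below its mirror image \cite{Jones}. Consequently,
\begin{equation}\label{e_reflect}
\begin{gathered}
x\cdot\nabla u(t,x)\le0\quad\text{if }|x|\ge\rho,\\
u(t,x_0+x')\le u(t,x_0+x)\quad\text{if }|x_0|\le\rho\text{ and }|x'|\ge|x|+4\rho.
\end{gathered}
\end{equation}

Since $\ell$ is bounded below, \eqref{e_inner} and \eqref{e_reflect} give a radius $R_1$ such that, for large $t$,
\begin{equation}\label{e_cold}
u(t,x)\le\theta-m_*(t)\quad\text{for }|x-\xi(t)|\ge R_1\ell(t).
\end{equation}
In particular, the last assertion of Theorem \ref{t_inner} follows from \eqref{e_inner}.

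\begin{proof}[Proof of Theorem \ref{t_time}]
Let $S(t)=\int_2^t\ell(s)^{-2}ds$. Then $S(t)\sim\frac{p+1}2t\ell(t)^{-2}$ if $N=1$, and $S(t)\sim t\ell(t)^{-2}$ if $N=2$. By \eqref{e_scales}, the theorem is equivalent to
\[
\omega S(T)\sim L.
\]
For $|\eta|<1/4$, set
\[
Q_\eta=(1+\eta)p(W+2\eta)^{p-1}\one_{\{W+2\eta>0\}},
\]
and define $\omega_\eta$ from $Q_\eta$ as in \eqref{e_omega}. These potentials are uniformly bounded, are supported in a fixed ball, and tend to $Q$ almost everywhere as $\eta\to0$. Hence $\omega_\eta\to\omega$.

Given a small $\eta>0$, choose $\delta>0$ so that the ratio $f'(\theta+s)/(\kappa ps^{p-1})$ lies in $[1-\eta,1+\eta]$ for $0<s\le\delta$. In particular, $f$ is non-decreasing on $(-\infty,\theta+\delta]$. Let $\varphi=|\tilde u-u|$. As the two solutions are ordered, $\varphi_t=\Delta\varphi+q\varphi$, where the bounded function $q$ is a difference quotient of $f$. All constants below are independent of $\tilde u_0$.

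\smallskip
\emph{Step 1: the lower bound.} Fix $t_0$ large. Then $\|\varphi(t)\|_{L^2}+\|\varphi(t)\|_{L^\infty}\le C\eps$ on $[t_0,t_0+1]$. For small $\eps$, let $T_1\le\infty$ be the first time after $t_0$ at which $\|\varphi\|_{L^\infty}=\eta m_*$. Between $t_0$ and $T_1$ we have $\theta<\max\tilde u<\beta$, so $T\ge T_1$.

On the same interval, \eqref{e_inner} and \eqref{e_cold} give $q(t,\xi+\ell z)\le\ell^{-2}Q_\eta(z)$ for all $z$. Therefore
\[
\frac d{dt}\|\varphi\|_{L^2}\le\omega_\eta\ell^{-2}\|\varphi\|_{L^2}.
\]
Since $\|\varphi(t)\|_{L^\infty}\le C\|\varphi(t-1)\|_{L^2}$, we obtain $\eta m_*(T_1)\le C\eps e^{\omega_\eta S(T_1)}$ whenever $T_1$ is finite. Now $\log(1/m_*)=o(S)$. Letting $\eps\to0$ and then $\eta\to0$, we conclude that $\liminf\omega S(T)/L\ge1$.

\smallskip
\emph{Step 2: growth of the perturbation.} Fix $\omega''\in(0,\omega)$. Choose $\eta>0$ small and $R>r_0$ large so that the top Dirichlet eigenvalue $\omega'$ of $\Delta+Q_{-\eta}$ in $B_R$ exceeds $\omega''$. Let $\psi$ be the positive eigenfunction, normalized by $\max\psi=1$ and extended by zero. For $A$ and $t_0$ to be chosen, in this order, define
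\[
t_{k+1}=t_k+(A+1)\ell_k^2,\quad \ell_k=\ell(t_k),\quad m_k=m_*(t_k),\quad\psi_k(x)=\psi\Big(\frac{x-\xi(t_k)}{\ell_k}\Big).
\]
Put $b_k=\eta m_k$ if $\tilde u\le u$, and $b_k=\delta/2$ if $\tilde u\ge u$.

Suppose that $\varphi(t_k)\ge\alpha\psi_k$, where $0<\alpha\le e^{-\omega'A}b_k$. Set
\[
\zeta(t)=\alpha e^{\omega'(t-t_k)/\ell_k^2}\psi_k\qquad\text{for }t_k\le t\le t_k+A\ell_k^2,
\]
and continue $\zeta$ by the heat equation until time $t_{k+1}$. Then $0\le\zeta\le b_k$. If $t_0$ is large, \eqref{e_inner} shows that, throughout $[t_k,t_{k+1}]$,
\[
u\le\theta+\delta/2\ \text{ everywhere},\qquad u\ge\theta+m_k\big(W(z)-\eta\big)\ \text{ for }z=\frac{x-\xi(t_k)}{\ell_k}\in B_R.
\]
Let $\pm$ be the sign of $\tilde u-u$. The choice of $\delta$ gives
\[
\pm\big(f(u\pm\zeta)-f(u)\big)\ge\ell_k^{-2}Q_{-\eta}(z)\,\zeta\ge0.
\]
So $u+\zeta$ is a weak subsolution when $\tilde u\ge u$, and $u-\zeta$ is a weak supersolution when $\tilde u\le u$. In both cases $\varphi\ge\zeta$ on $[t_k,t_{k+1}]$.

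For large $t_0$, the function $\psi_{k+1}$ is supported within distance $2R\ell_k+2\rho$ of $\xi(t_k)$. By positivity of the heat kernel, $\zeta(t_{k+1})\ge c_0\alpha e^{\omega'A}\psi_{k+1}$, with $c_0$ independent of $A$. We choose $A$ so that $c_0e^{\omega'A}\ge e^{\omega''(A+1)}$. To start the iteration, note that
\[
\varphi(t_0)\ge e^{-Ct_0}e^{t_0\Delta}|\tilde u_0-u_0|\ge c\eps\psi_0.
\]
Since $b_k$ is non-increasing, induction yields
\[
\varphi(t_k)\ge\min\big\{c\eps e^{\omega''(A+1)k},\ e^{-\omega'A}b_k\big\}\,\psi_k.
\]
Let $j$ be the first index with $c\eps e^{\omega''(A+1)j}\ge1$. Then $t_j\to\infty$ as $\eps\to0$. Also $S(t_j)\le S(t_0)+(A+1)j$, so
\begin{equation}\label{e_saturate}
\omega''S(t_j)\le L+C,\qquad\varphi(t_k)\ge e^{-\omega'A}b_k\psi_k\quad\text{for all }k\ge j.
\end{equation}
It now suffices to prove that $T\le t_j+C\ell_j^2$ for small $\eps$. Indeed, this gives $\omega''S(T)\le L+C$, and $\omega''<\omega$ is arbitrary.

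\smallskip
\emph{Step 3: quenching.} Let $\tilde u\le u$, and let $r_1$ be the radius at which $W=1/2$. For $k\ge j$, we may take $\alpha=e^{-\omega'A}b_k$ in Step 2. Then $\varphi\ge cm_k$ in the ball of radius $r_1\ell_k$ about $\xi(t_k)$, throughout $[t_k,t_{k+1}]$. The source term $\varphi_t-\Delta\varphi=f(u)-f(\tilde u)$ is therefore at least $cm_k\ell_k^{-2}$ in this ball, and it is non-negative elsewhere.

For any fixed $A'>1$ and small $\eps$, Duhamel's formula gives
\[
\varphi(t_j+A'\ell_j^2,x)\ge cm_j\int_1^{A'}s^{-N/2}ds\qquad\text{for }|x|\le\rho+2R_1\ell_j,
\]
with $c$ independent of $A'$. As $N\le2$, we can fix $A'$ so that the right side exceeds $2m_j$. Together with \eqref{e_cold}, this shows that $\tilde u(t_j+A'\ell_j^2,\cdot)\le\theta$.

\smallskip
\emph{Step 4: ignition.} Let $\tilde u\ge u$. By \eqref{e_saturate}, $\tilde u(t_j)\ge u(t_j)+c\psi_j$, and $u(t_j)\to\theta$ locally uniformly.

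If $p>1$, then $\ell_j\to\infty$, so $\tilde u(t_j)\ge\theta+c\psi(0)/2$ on any given ball once $\eps$ is small. Then \eqref{e_kanel} gives $T\le t_j+C$.

If $p=1$, then $\ell$ is constant and $f(\theta+s)\ge\kappa s/2$ for small $s>0$. By the hair-trigger effect \cite{AW}, the solution with datum $\theta+c\psi(\cdot/\ell)$ tends to $1$ locally uniformly. By continuous dependence, a fixed time after $t_j$ we have $\tilde u\ge(1+\theta)/2$ on a ball of radius $R_{(1-\theta)/2}$, provided $\eps$ is small. Again $T\le t_j+C$.
\end{proof}

\section{Self-Similar Variables}\label{s_ss}

From now on $u$ is critical, and \eqref{e_power} is assumed only where stated. The bound $u\le e^{Ct}e^{t\Delta}u_0$ and interior estimates show that $u$, $\nabla u$, $D^2u$ and $u_t$ are $O(e^{-|x|^2/5t})$, locally uniformly in $t>0$. This justifies the integrations by parts below.

\begin{lem}\label{l_exp}
For all $\nu\in\R^N$ and $t>0$,
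\[
\Phi_\nu(t):=\int\Big(\frac12|\nabla u|^2-F(u)\Big)e^{\nu\cdot x}dx\ge0.
\]
Moreover, $m(t)\to0$ and $u\to\theta$ locally uniformly.
\end{lem}

\begin{proof}
Let $\nu\ne0$. The function $u(t,x+\nu t)$ evolves by the gradient flow of this weighted energy, so $e^{-|\nu|^2t}\Phi_\nu(t)$ is non-increasing. If $\Phi_\nu$ were ever negative, it would thus tend to $-\infty$.

Choose $\eta>0$ such that $F(s)\le|\nu|^2s^2/8$ for $0\le s\le\theta+\eta$. By the inequality $\int|\nabla u|^2e^{\nu\cdot x}\ge\frac14|\nu|^2\int u^2e^{\nu\cdot x}$,
\[
\Phi_\nu(t)\ge-F(1)\int_{\{u(t)>\theta+\eta\}}e^{\nu\cdot x}dx.
\]
Since $u$ does not propagate, \eqref{e_kanel} and \eqref{e_reflect} confine the domain of integration to $B_{R_\eta+4\rho}$. So $\Phi_\nu$ is bounded below, and hence non-negative. The case $\nu=0$ follows by continuity.

As $\Phi_0'=-\int u_t^2$, we have $\int_1^\infty\!\int u_t^2<\infty$. Every locally uniform limit of $u(t_n,\cdot)$, with $t_n\to\infty$, is therefore a steady state. It is bounded and superharmonic, so it is a constant zero of $f$. This constant equals $\theta+\lim m(t_n)\ge\theta$, because $\xi(t_n)$ is bounded. It is not $1$, by \eqref{e_kanel}. Hence it is $\theta$.
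\end{proof}

Let $\tau=\log t$, $y=x/\sqrt t$ and $v(\tau,y)=u(t,x)$. With $K(y)=e^{|y|^2/4}$, the equation becomes
\begin{equation}\label{e_v}
v_\tau+\cL v=\mu,\qquad\cL v=-K^{-1}\nabla\cdot(K\nabla v),\qquad\mu=e^\tau f(v).
\end{equation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(K\,dy)$. By \cite{EK}, $\cL$ is self-adjoint on this space, $\|\nabla\phi\|^2\ge\frac N2\|\phi\|^2$, and $H^1(K\,dy)$ embeds compactly in $L^2(K\,dy)$. Define
\[
I=\tfrac12\|\nabla v\|^2,\qquad H=e^\tau\int F(v)K\,dy,\qquad D=\|v_\tau\|,\qquad\E=I-H.
\]

\begin{lem}\label{l_energy}
We have $\E'=-D^2-H$ and $\E\ge0$. In particular, $\int_0^\infty(D^2+H)\,d\tau<\infty$.
\end{lem}

\begin{proof}
The identity follows from $I'=\langle\cL v,v_\tau\rangle$ and $H'=H+\langle\mu,v_\tau\rangle$. In the original variables,
\[
\E=t^{1-N/2}\int\Big(\frac12|\nabla u|^2-F(u)\Big)e^{|x|^2/4t}dx.
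\]
The weight $e^{|x|^2/4t}$ is the average of $e^{\nu\cdot x}$ over a centered Gaussian vector $\nu$ with covariance $(2t)^{-1}\mathrm{Id}$. So $\E\ge0$ by Lemma \ref{l_exp}.
\end{proof}

We call a sequence of times tending to infinity \emph{good} if $D^2+H\to0$ along it. Along a good sequence, $I=\E+H$ is bounded. By Lemma \ref{l_energy}, for any sequence $\tau_n\to\infty$ there are good sequences $\tau_n^\pm$ such that
\begin{equation}\label{e_good}
\tau_n^-<\tau_n<\tau_n^+,\qquad\tau_n^+-\tau_n^-\to0,\qquad\|v(\tau_n)-v(\tau_n^-)\|\le\int_{\tau_n^-}^{\tau_n}D\,d\tau\to0.
\end{equation}

\section{Proof of Theorems \ref{t_inner} and \ref{t_outer} on the Line}\label{s_line}

In this section $N=1$. The quantity $\cP[\phi]=\frac12\phi_x^2+F(\phi)$ is constant when $\phi$ is a steady state. Set
\[
P=t\,\cP[u]=\tfrac12v_y^2+e^\tau F(v),\qquad q_*=\frac{\theta^2}{2\pi},\qquad V(y)=\theta\erfc(|y|/2).
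\]

\begin{lem}\label{l_good1}
Along any good sequence, $\|v-V\|\to0$, $P\to q_*e^{-y^2/2}$ locally uniformly, and $\sup_yP\to q_*$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence. Since $I$ is bounded, we may assume that $v$ converges, in $L^2(K\,dy)$ and locally uniformly, to some $v_\infty\in H^1(K\,dy)$. By Lemma \ref{l_exp}, $v_\infty(0)=\theta$. Equation \eqref{e_v} gives
\begin{equation}\label{e_P}
P_y=v_yv_\tau-\frac y2v_y^2,\qquad\text{that is,}\qquad\big(e^{y^2/2}P\big)_y=e^{y^2/2}\big(v_yv_\tau+ye^\tau F(v)\big).
\end{equation}
The last expression tends to zero in $L^1_{\rm loc}$, and $\int_{-1}^1P\le I+H$ is bounded. Hence, along a subsequence, $P\to qe^{-y^2/2}$ locally uniformly for some $q\ge0$.

As $H\to0$, it follows that $v_y^2\to2qe^{-y^2/2}$ in $L^1_{\rm loc}$. The sign of $v_y$ is given by \eqref{e_reflect}, so $v_\infty'=-\operatorname{sgn}(y)\sqrt{2q}\,e^{-y^2/4}$. Integrating over $(0,\infty)$, we find $\theta=\sqrt{2\pi q}$. Thus $q=q_*$ and $v_\infty=V$. Finally, the first form of \eqref{e_P} gives $\sup P\le P(\tau,0)+D\sqrt{2I}$.
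\end{proof}

By \eqref{e_good}, $v(\tau)\to V$ in $L^2(K\,dy)$, and hence in $L^1$, as $\tau\to\infty$ through all times. The convergence is uniform on $\{|y|\ge\delta\}$ for each $\delta>0$, because $v$ is eventually monotone on each half-line $\{\pm y\ge\delta/2\}$. For $|y|\le\delta$ and large $\tau$ we have $v(\tau,2\delta)\le v(\tau,y)\le\theta+m$. So $v\to V$ uniformly on $\R$.

To control $P$ at all times, we use Angenent's theorem \cite{Angenent}. Suppose that $Z_t=Z_{xx}+q(t,x)Z$ on a compact interval $J$, with $q$ bounded, and that $Z$ does not vanish at the ends of $J$. Then the number of zeros of $Z(t,\cdot)$ is finite after the initial time, does not increase, and drops strictly across any time at which there is a multiple zero.

\begin{lem}\label{l_all1}
If $t_n\to\infty$ and $x_n=o(\sqrt{t_n})$, then $t_n\cP[u](t_n,x_n)\to q_*$.
\end{lem}

\begin{proof}
Suppose not, and let $t_n^\pm=e^{\tau_n^\pm}$ be as in \eqref{e_good}. The conclusion holds at the points $(t_n^-,x_n)$, by Lemma \ref{l_good1}. Passing to a subsequence and moving $t_n$ toward $t_n^-$, we may assume that
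\[
t_n\cP[u](t_n,x_n)=q_1\qquad\text{for a fixed }q_1>0,\quad q_1\ne q_*.
\]
Let $U_n$ solve $U''+f(U)=0$, with the same value and slope at $x_n$ as $u(t_n,\cdot)$. Then $\cP[U_n]\equiv q_1/t_n$, which lies in $(0,F(1))$ for large $n$. So $U_n$ is concave, has a single critical point, tends to $-\infty$ in both directions, and satisfies $F(\max U_n)=q_1/t_n$. The function $Z=u-U_n$ has a multiple zero at time $t_n$. In what follows, $n$ is large.

\smallskip
\emph{Case 1: $q_1>q_*$.} Take $J$ so large that $U_n<0$ outside its interior. Then $Z>0$ at the ends of $J$. By Lemma \ref{l_good1}, $\cP[u]<q_1/t_n$ everywhere at time $t_n^-$. At each zero of $Z(t_n^-,\cdot)$ we thus have $|u_x|<|U_n'|$, so that $Z_x$ has the sign of $-U_n'$. The zeros are therefore simple, and there is at most one on each side of the maximum of $U_n$.

It follows that $Z(t_n^+,\cdot)$ has at most one zero. Being positive at both ends, it is non-negative. Hence $F(\max u(t_n^+))\ge q_1/t_n$, which contradicts Lemma \ref{l_good1}.

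\smallskip
\emph{Case 2: $q_1<q_*$.} Fix $\delta>0$ with $q_*e^{-\delta^2/2}>q_1$, and let $J=[-\delta\sqrt{t_n},\delta\sqrt{t_n}]$. Since $|V'|>\sqrt{2q_1}$ on $(0,\delta]$, we have $V(\delta)<\theta-\sqrt{2q_1}\,\delta$. On the other hand, $|U_n'|\le\sqrt{2q_1/t_n}$ and $U_n(x_n)\to\theta$. The uniform convergence of $v$ now shows that $Z<0$ at the ends of $J$ throughout $[t_n^-,t_n^+]$.

At time $t_n^-$ we have $\cP[u]>q_1/t_n$ on $J$. So each zero of $Z(t_n^-,\cdot)$ is simple, and $Z_x$ has the sign of $u_x$ there. If there were more than two zeros, we could find consecutive ones $x'<x''$ with $Z<0$ between them and $u_x(x')<0<u_x(x'')$. At a critical point of $u$ in $(x',x'')$ we would get $\cP[u]=F(u)\le F(U_n)\le q_1/t_n$, which is impossible.

Thus $Z(t_n^+,\cdot)$ has at most one zero, and so it is non-positive on $J$. This gives $\cP[u]\le q_1/t_n$ at $(t_n^+,\xi(t_n^+))$, again contradicting Lemma \ref{l_good1}.
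\end{proof}

Taking $x_n=\xi(t_n)$ completes the proof of Theorem \ref{t_outer} for $N=1$.

\begin{proof}[Proof of Theorem \ref{t_inner} for $N=1$]
Since $F(\theta+s)\sim\kappa s^{p+1}/(p+1)$, Theorem \ref{t_outer} gives $m\sim m_*$. Let $w_n(s,z)$ be the left side of \eqref{e_inner} at times $t_n\to\infty$. Locally uniformly in $s$, its maximum in $z$ tends to $1$ and is attained in a bounded set. By Lemma \ref{l_all1}, $\partial_zw_n$ is locally bounded. By parabolic estimates, a subsequence converges locally uniformly, together with its $z$-derivative, to a solution of $w_s=w_{zz}+w_+^p$. Lemma \ref{l_all1} also gives
\[
\frac12w_z^2+\frac{w_+^{p+1}}{p+1}=\frac1{p+1}.
\]
Differentiating in $z$, we get $w_zw_s=0$. The set $\{w_z=0\}=\{w=1\}$ has empty interior, because the constant $1$ is not a solution. Hence $w_s\equiv0$. Since $w(0,0)=1$ and $w_z(0,0)=0$, we conclude that $w=W$.
\end{proof}

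\section{Proof of Theorems \ref{t_inner} and \ref{t_outer} in the Plane}\label{s_plane}

Now $N=2$. The Green function of $\cL$ with pole at the origin is
\[
g(y)=\int_0^\infty e^{-s\cL}\delta_0\,ds=\frac1{4\pi}E_1\Big(\frac{|y|^2}4\Big).
\]
It belongs to $L^2(K\,dy)$ and has integral one. As a function of $r=|y|$, it satisfies
\begin{equation}\label{e_g}
g'(r)=-\frac1{2\pi rK(r)},\qquad4\pi g(r)=\log\frac4{r^2}-\gamma+O(r^2)\quad\text{as }r\to0,
\end{equation}
where $\gamma$ is Euler's constant.

Let $\bar v(r)$ be the mean of $v$ over the circle $|y|=r$, and let $g_r=\min\{g,g(r)\}$. By \eqref{e_g}, $\langle\nabla v,\nabla g_r\rangle=\bar v(r)$ and $\|\nabla g_r\|^2=g(r)$. Therefore
\begin{equation}\label{e_cap}
2I=\frac{\bar v(r)^2}{g(r)}+\Big\|\nabla v-\frac{\bar v(r)}{g(r)}\nabla g_r\Big\|^2\qquad\text{for every }r>0.
\end{equation}
We measure the total reaction and the radius of the burning zone by
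\[
M(\tau)=\int\mu K\,dy,\qquad b(\tau)=\sup\{|y|:v(\tau,y)>\theta\}.
\]
By \eqref{e_reflect},
\begin{equation}\label{e_fill}
v\ge\theta\quad\text{for }|y|\le b-4\rho e^{-\tau/2}.
\end{equation}

\begin{lem}\label{l_basic2}
As $\tau\to\infty$, we have $b\to0$ and
\begin{gather}
\|v-Mg\|\le C(D+\sqrt b\,M),\label{e_point}\\
2I=(\theta+o(1))M+O(D^2),\label{e_IM}\\
D^2+H\ge(1-o(1))\frac{M^2}{8\pi}+\frac{D^2}3.\label{e_diss}
\end{gather}
\end{lem}

\begin{proof}
Let $Y=\|\,|y|\nabla v\|$. Pairing \eqref{e_v} with $y\cdot\nabla v$ and using $\nabla\cdot(Ky)=(2+|y|^2/2)K$, we obtain the Pohozaev identity
\begin{equation}\label{e_poh}
\frac{Y^2}4-\langle v_\tau,y\cdot\nabla v\rangle=e^\tau\int F(v)\Big(2+\frac{|y|^2}2\Big)K\,dy\le\Big(2+\frac{b^2}2\Big)H.
\end{equation}
Integrating $v^2\,\nabla\cdot(Ky)$ by parts also gives $\|v\|\le Y$.

Along a good sequence $\|v\|$ is bounded, so $b$ is bounded by \eqref{e_fill}. Then \eqref{e_poh} gives $Y\to0$, and so $\|v\|\to0$. By \eqref{e_good}, $\|v\|\to0$ through all times. Now \eqref{e_fill} shows that $b\to0$.

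To prove \eqref{e_point}, let $\|\phi\|=1$ and $\psi=\cL^{-1}\phi$. Then $\psi(0)=\langle g,\phi\rangle$. By the interior $H^2$ estimate, $\|\psi\|+\|\psi\|_{C^{1/2}(B_1)}\le C$. Hence
\[
\langle v-Mg,\phi\rangle=\int\mu\,\big(\psi-\psi(0)\big)K\,dy-\langle v_\tau,\psi\rangle\le C(\sqrt b\,M+D).
\]

Next, pairing \eqref{e_v} with $v$ gives
\begin{equation}\label{e_pair}
2I=\langle\mu,v\rangle-\langle v_\tau,v\rangle.
\end{equation}
The first term on the right is $(\theta+o(1))M$, since $m\to0$. From $\|v\|\le C(D+M)$ and $\|v\|\to0$ we get $\|v\|^2\le CD^2+o(M)$. So the second term is $O(D^2)+o(M)$, which proves \eqref{e_IM}.

For \eqref{e_diss}, let $\chi$ be the orthogonal projection of $y\cdot\nabla v$ onto the radial functions that vanish in $B_b$. Applying Young's inequality to the orthogonal part, we see that the left side of \eqref{e_poh} is at least $\frac14\|\chi\|^2-\langle v_\tau,\chi\rangle-D^2$. For $r>b$, integration of \eqref{e_v} against $K$ over $B_r$ gives
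\[
\chi=r\bar v'(r)=-\frac{J(r)}{2\pi K(r)},\qquad J(r)=M-\int_{B_r}v_\tau K\,dy.
\]
Consequently,
\[
\frac14\|\chi\|^2-\langle v_\tau,\chi\rangle=\int_b^\infty\Big(\frac{rJ^2}{8\pi K}-\frac{JJ'}{2\pi K}\Big)dr=-\int_b^\infty\Big(\frac{J^2}{4\pi K}\Big)'dr=\frac{J(b)^2}{4\pi K(b)}.
\]
Since $J(b)=M+O(bD)$, we find $(2+o(1))H\ge(1-o(1))M^2/(4\pi)-(1+o(1))D^2$. This implies \eqref{e_diss}.
\end{proof}

\begin{lem}\label{l_first}
We have $\E\sim2\pi\theta^2/\tau$. Consequently,
\begin{equation}\label{e_M}
\int_\tau^{\tau+1}(D^2+H)=o(1/\tau),\qquad|\tau M-4\pi\theta|\le o(1)+C\tau(D^2+H).
\end{equation}
\end{lem}

\begin{proof}
Along a good sequence, \eqref{e_diss} and \eqref{e_IM} give $M\to0$ and $I\to0$. Hence $\E$ decreases to zero, and it is positive because $H>0$. Multiplying the bound $\E\le(\theta/2+o(1))M+CD^2$ by $\E$ and using Young's inequality, we get
\[
\E^2\le(\theta^2/4+o(1))M^2+o(D^2).
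\]
By \eqref{e_diss}, $-\E'\ge(1-o(1))\E^2/(2\pi\theta^2)$. Integrating gives $\E\le(1+o(1))2\pi\theta^2/\tau$.

For the lower bound, take $r=e^{-\tau/2}$ in \eqref{e_cap}. Then $\bar v(r)\to\theta$ by Lemma \ref{l_exp}, and $g(r)\sim\tau/(4\pi)$. So $I\ge(1-o(1))2\pi\theta^2/\tau$. Since $\E-\E'\ge I$,
\[
\E(\tau)\ge\int_\tau^\infty e^{\tau-s}I(s)\,ds\ge(1-o(1))\frac{2\pi\theta^2}\tau.
\]
The two claims in \eqref{e_M} now follow from Lemma \ref{l_energy} and from \eqref{e_IM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_outer} for $N=2$]
By Duhamel's formula,
\[
\tau v(\tau)=\tau e^{-(\tau-1)\cL}v(1)+\tau\int_0^{\tau-1}e^{-s\cL}\mu(\tau-s)\,ds.
\]
Here $e^{-s\cL}$ is the rescaled heat semigroup, which has norm $e^{-s}$ on $L^1(dy)$. By \eqref{e_M}, $\int_\sigma^{\sigma+1}M\le C/\sigma$ for $\sigma\ge1$, and $\tau M(\tau-s)\to4\pi\theta$ in $L^1_{\rm loc}(ds)$. So the first term tends to zero in $L^1$, and the contribution of $s\notin[1/A,A]$ has arbitrarily small upper limit when $A$ is large. Since $b\to0$,
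\[
\big\|e^{-s\cL}\mu(\tau-s)-M(\tau-s)e^{-s\cL}\delta_0\big\|_{L^1}=o\big(M(\tau-s)\big)
\]
uniformly for $s\in[1/A,A]$. Hence $\tau v\to4\pi\theta g$ in $L^1$.
\end{proof}

For the rest of the section we assume \eqref{e_power}. We first identify the burning zone at times when $u_t$ is small.

\begin{lem}\label{l_bubble}
Let $t_n\to\infty$, $m_n=m(t_n)$ and $\lambda_n=(\kappa m_n^{p-1})^{-1/2}$. Suppose that
\begin{equation}\label{e_slow}
\frac{\lambda_n}{m_n}\|u_t(t_n)\|_{L^2(dx)}\to0.
\end{equation}
Then $w_n(z)=\big(u(t_n,\xi(t_n)+\lambda_nz)-\theta\big)/m_n$ tends to $W$ locally uniformly, and the sets $\{w_n>0\}$ are uniformly bounded.
\end{lem}

\begin{proof}
We have $w_n\le1=w_n(0)$ and $\Delta w_n+f_n(w_n)=e_n$. Here $f_n(s)=f(\theta+m_ns)/(\kappa m_n^p)$ tends to $s_+^p$ uniformly for $s\le1$, and $\|e_n\|_{L^2}$ is the quantity in \eqref{e_slow}. By the Harnack inequality for $1-w_n$ and elliptic estimates, a subsequence converges locally uniformly to a solution of $\Delta w+w_+^p=0$ with $w\le1=w(0)$.

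The function $w$ is superharmonic and not constant, so it is unbounded below. Choose $z_0$ with $w(z_0)<0$. By \eqref{e_reflect}, $w_n(z)<0$ for $|z|\ge|z_0|+4\rho\sqrt\kappa$ and large $n$. This bounds the sets $\{w_n>0\}$ and shows that $w_+$ has compact support.

The difference between $w$ and the potential $-\frac1{2\pi}\log|\cdot|*w_+^p$ is harmonic and at most $C\log(2+|z|)$, so it is constant. A solution of $\Delta w+\phi(w)=0$ in $\R^2$, with $\phi$ locally Lipschitz, that has this form is radial about some point. This is the moving planes theorem for logarithmic behavior at infinity \cite[Theorem 4.2]{Fraenkel}. As $\max w=w(0)=1$, we conclude that $w=W$.
\end{proof}

To verify \eqref{e_slow}, we use the identity $tu_t=v_\tau-\frac12y\cdot\nabla v$, which gives
\begin{equation}\label{e_ut}
\|u_t\|_{L^2(dx)}\le Ct^{-1/2}(D+\sqrt I).
\end{equation}
The burning zone carries an energy of order $m_*^2$, that is, of order $\tau^{-2}$. To rule out sudden changes in it, we need $\E$ up to $o(\tau^{-2})$. Let
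\[
\Lambda(\tau)=\log(t/\ell(t)^2)=\tau-(p-1)\log\tau+\text{const}.
\]

\begin{lem}\label{l_second}
There are constants $c_2\in\R$ and $C_0>0$ such that the function $G(\tau)=2\pi\theta^2/\Lambda+c_2/\tau^2$ has the following property. Along any sequence of times tending to infinity on which $D^2+H=o(1/\tau)$, condition \eqref{e_slow} holds, $m\sim m_*$, and
\[
H=-G'+o(\tau^{-2}),\qquad|\E-G|\le C_0D^2+o(\tau^{-2}).
\]
\end{lem}

\begin{proof}
By Lemma \ref{l_first}, $I\sim2\pi\theta^2/\tau$ and $M\sim4\pi\theta/\tau$ along the sequence. If $r=b-4\rho e^{-\tau/2}$ is positive, then \eqref{e_cap} and \eqref{e_fill} give $4\pi g(r)\ge(1-o(1))\tau$. In all cases, therefore, $b\sqrt t\le t^{o(1)}$. Since $M\sim\int f(u)\,dx\le Cmb^2t$, we get $m\ge t^{-o(1)}$. Now \eqref{e_ut} implies \eqref{e_slow}, and Lemma \ref{l_bubble} applies.

Integrating the equation $(rW')'=-rW_+^p$ against $1$ and against $rW'$ gives
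\[
\int W_+^p\,dz=2\pi a,\qquad\int\frac{W_+^{p+1}}{p+1}\,dz=\frac{\pi a^2}2.
\]
Hence $M\sim2\pi am$, which means that $m\sim m_*$. Likewise, $H\sim\pi a^2m_*^2/2=2\pi\theta^2/\tau^2\sim-G'$.

Let $h=\langle v_\tau,g\rangle$, so that $|h|\le CD\to0$. By \eqref{e_v}, $v(\tau,0)+h=\langle\mu,g\rangle$. In the variable $z=(x-\xi)/\ell$, the origin becomes the point $\zeta=-\xi/\ell$, which stays bounded. By Lemma \ref{l_bubble} and \eqref{e_g},
\[
\theta+m_*W(\zeta)+h=\frac M{4\pi}(\Lambda+\log4-\gamma)-\frac{m_*}{2\pi}\int\log|z-\zeta|\,W_+^p(z)\,dz+o(1/\tau).
\]
The term containing the integral, with its sign, equals $m_*(W(\zeta)-a\log r_0)$. So $W(\zeta)$ cancels, and
\[
M\Lambda=4\pi(\theta+h)+\frac{c_1+o(1)}\tau,
\]
where $c_1$ depends only on $\theta$ and $p$. On the other hand, \eqref{e_pair} and \eqref{e_point} give
\[
2I=M(\theta-h)+m_*^2\int W_+^{p+1}dz+O(D^2)+o(\tau^{-2}).
\]
When we substitute for $M$, the leading terms that are linear in $h$ cancel:
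\[
M(\theta-h)=\frac{4\pi(\theta^2-h^2)}\Lambda+\frac{\theta c_1+o(1)}{\tau^2}.
\]
Since $\E=I-H$, the expansion follows, with $c_2$ depending only on $\theta$ and $p$. The constant in $O(D^2)$ comes from \eqref{e_point} and $\|g\|$, so it does not depend on the sequence.
\end{proof}

\begin{lem}\label{l_sharp}
As $\tau\to\infty$ through all times, $\E=G+o(\tau^{-2})$.
\end{lem}

\begin{proof}
Let $X=\E-G$, which is $o(1/\tau)$ by Lemma \ref{l_first}. We claim that
\begin{equation}\label{e_ode}
X'\le-|X|/C_0+o(\tau^{-2}).
\end{equation}
Otherwise, $X'\ge-|X|/C_0+\eta\tau^{-2}$ along some sequence, with $\eta>0$. Then $D^2+H=-X'-G'\le o(1/\tau)$ along it. Lemma \ref{l_second} now gives $X'=-D^2+o(\tau^{-2})\le-|X|/C_0+o(\tau^{-2})$, a contradiction.

By \eqref{e_ode}, $X'\le-X/C_0+o(\tau^{-2})$, and integrating forward in time gives $X\le o(\tau^{-2})$. Also $(e^{-\tau/C_0}X)'\le e^{-\tau/C_0}o(\tau^{-2})$, and integrating over $(\tau,\infty)$ gives $-X\le o(\tau^{-2})$.
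\end{proof}

\begin{proof}[Proof of Theorem \ref{t_inner} for $N=2$]
Fix any $R$ so large that $W\le-1$ outside $B_{R/4}$ and $\rho/\ell(t)\le R/8$ for large $t$. Define
\[
w(t,z)=\frac{u(t,\ell(t)z)-\theta}{m_*(t)},\qquad d(t)=\min_{|x_0|\le\rho}\ \max_{|z|\le R}\Big|w(t,z)-W\Big(z-\frac{x_0}{\ell(t)}\Big)\Big|.
\]
The function $d$ is continuous. We show that it tends to zero.

\smallskip
\emph{Step 1: the energy fixes the slope at infinity.} Consider large times at which $d\le1/2$. Then $w<0$ on $|z|=R/2$, so $w<0$ outside $B_R$ by \eqref{e_reflect}. Hence $1/2\le m/m_*\le3/2$ and $H=O(\tau^{-2})$. By Lemma \ref{l_sharp},
\[
2I=\frac{4\pi\theta^2}\Lambda+O(\tau^{-2}).
\]
For $r=R\ell/\sqrt t$, we have $\bar v(r)=\theta+O(1/\tau)$ and $4\pi g(r)=\Lambda+O(1)$. So $\bar v(r)^2/g(r)$ has the same expansion as $2I$, and the last term in \eqref{e_cap} is $O(\tau^{-2})$. Also $\bar v(r)/(2\pi g(r))\sim am_*$. Rescaling, we find that for every fixed $R'>R$,
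\begin{equation}\label{e_slope}
\int_{R<|z|<R'}\Big|\nabla w+\frac{az}{|z|^2}\Big|^2dz\le C+o(1),
\end{equation}
where $C$ does not depend on $R'$.

\smallskip
\emph{Step 2: $d\to0$.} By \eqref{e_M}, each unit interval in $\tau$ contains a time at which $D^2+H=o(1/\tau)$. Along such times, \eqref{e_slow} holds and $d\to0$, by Lemmas \ref{l_second} and \ref{l_bubble}. So if $d\not\to0$, there are $\eta\in(0,1/2)$ and times $t_n^-<t_n$, tending to infinity, such that \eqref{e_slow} holds along $t_n^-$ and
\[
d\le\eta\ \text{ on }[t_n^-,t_n],\qquad d(t_n)=\eta.
\]

Write $\ell_n=\ell(t_n)$ and $\tau_n=\log t_n$. We claim that there are $s_n\in[t_n^-,t_n]$, with $t_n-s_n\le\ell_n^2$, along which \eqref{e_slow} holds. If $t_n-t_n^-\le\ell_n^2$, take $s_n=t_n^-$. Otherwise, consider the interval $[t_n-\ell_n^2,t_n]$, whose length in $\tau$ is asymptotic to $\ell_n^2/t_n\to0$. By Lemmas \ref{l_energy} and \ref{l_sharp}, $\int D^2d\tau=o(\tau_n^{-2})$ over this interval. It thus contains a time $s_n$ at which $D^2=o(\tau_n^{-2}t_n/\ell_n^2)$. By \eqref{e_ut} and Step 1, this implies \eqref{e_slow}.

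By Lemma \ref{l_bubble}, along a subsequence,
\[
w(s_n,z)\to\alpha W\big(\alpha^{(p-1)/2}(z-z_\infty)\big)\quad\text{locally uniformly},
\]
where $\alpha=\lim m(s_n)/m_*(s_n)$ and $z_\infty=\lim\xi(s_n)/\ell(s_n)$. The gradient of the limit is $-\alpha az/|z|^2+O(|z|^{-2})$ at infinity. By lower semicontinuity, the limit satisfies \eqref{e_slope} for every $R'$. This forces $\alpha=1$.

It remains to pass from $s_n$ to $t_n$. The function
\[
\phi(\sigma,z)=\frac{u(s_n+\ell_n^2\sigma,\ell_nz)-u(s_n,\ell_nz)}{m_*(t_n)},\qquad0\le\sigma\le\frac{t_n-s_n}{\ell_n^2}\le1,
\]
vanishes at $\sigma=0$ and solves $\phi_\sigma=\Delta\phi+q\phi+e_n$. Here $|q|\le C$, by \eqref{e_power} and the bound $m\le\frac32m_*$. The source $e_n(z)=\ell_n^2u_t(s_n,\ell_nz)/m_*(t_n)$ tends to zero in $L^2$, by \eqref{e_slow}. Hence
\[
\|\phi\|_{L^\infty}\le C\int_0^1\sigma^{-1/2}\|e_n\|_{L^2}\,d\sigma\to0.
\]
It follows that $d(t_n)\to0$, a contradiction.

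\smallskip
\emph{Step 3: conclusion.} We have shown that $d\to0$ for every large $R$. Since $W$ attains its maximum only at the origin, this gives $m\sim m_*$, and it gives \eqref{e_inner} for $s=0$.

Applying this at the times $t+\ell^2s$, we see that the left side of \eqref{e_inner} is locally bounded in $(s,z)$. By parabolic estimates, it has locally uniform subsequential limits $w_\infty$, which solve $\partial_sw_\infty=\Delta w_\infty+(w_\infty)_+^p$. Every time slice of $w_\infty$ is a translate of $W$, so the right side vanishes. Thus $w_\infty(s,\cdot)=w_\infty(0,\cdot)=W$, which proves \eqref{e_inner}.
\end{proof}

\end{document}
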